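# A direct proof of the Gnedin–Pitman classification of Gibbs partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman proved that every exchangeable Gibbs partition of type $\alpha\in[-\infty,1)$ is a unique mixture of explicit extreme partitions. We give a short, self-contained proof of the full theorem. Existence of the mixture comes from a limit in one generating function, and uniqueness comes from a moment bound. The proof uses no boundary theory, stochastic monotonicity, paintbox representation, law of large numbers or local limit theorem.

## 1. The theorem

Write $(x)_j$ for the rising factorial and $x^{\underline j}$ for the falling factorial. Empty products and $0^0$ equal $1$. Fix $\alpha\in[-\infty,1)$ and, for $j,n,k\ge1$, put
$$
W_j=(1-\alpha)_{j-1},\quad \gamma_{n,k}=n-\alpha k\quad(\alpha>-\infty),
\qquad\quad W_j=1,\quad\gamma_{n,k}=k\quad(\alpha=-\infty).
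$$
Let $a=1$ if $\alpha\in\{0,-\infty\}$, and $a=|\alpha|$ otherwise.

A random partition of $\mathbb N$ is a *Gibbs partition of type $\alpha$* if its restriction $\Pi_n$ to $[n]=\{1,\dots,n\}$ equals any given partition with block sizes $n_1,\dots,n_k$ with probability
$$
V_{n,k}\,W_{n_1}\cdots W_{n_k}. \tag{1}
$$
Since $\sum_i W_{n_i+1}/W_{n_i}=\gamma_{n,k}$, these probabilities are consistent in $n$ exactly when
$$
V_{n,k}=\gamma_{n,k}V_{n+1,k}+V_{n+1,k+1}\qquad(1\le k\le n). \tag{2}
$$
We therefore identify the Gibbs laws of type $\alpha$ with the convex set $\mathcal V$ of nonnegative solutions of (2) with $V_{1,1}=1$.

Let $\Theta=\{1,2,\dots,\infty\}$ if $\alpha<0$, and $\Theta=[0,\infty]$ if $\alpha\ge0$. For $s\in\Theta$ we define an array $V(s)$ as follows.

**For $s=\infty$**, let $V_{n,k}(\infty)=\mathbf 1(k=n)$. This is the partition into singletons.

**For $\alpha<0$ and $s=m<\infty$**, let
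$$
V_{n,k}(m)=\frac{a^{k-1}(m-1)^{\underline{k-1}}}{\gamma_{1,m}\cdots\gamma_{n-1,m}}. \tag{3}
$$
This is the $(\alpha,m|\alpha|)$-partition. For $\alpha=-\infty$ it is the coupon collector's partition with $m$ coupons.

**For $0\le\alpha<1$ and $s<\infty$**, let $\psi(\lambda)=\log\lambda$ if $\alpha=0$, and $\psi(\lambda)=\lambda^\alpha$ if $\alpha>0$. Let $\mu_s$ be the measure on $[0,\infty)$ with Laplace transform $e^{-s\psi(\lambda)}$. Thus $\mu_0=\delta_0$. For $s>0$, the measure $\mu_s$ has density $x^{s-1}/\Gamma(s)$ if $\alpha=0$, and is a stable law with a bounded continuous density $f_s$ if $\alpha>0$. In all cases $\mu_s[0,\frac12]>0$, since otherwise the transform would be $O(e^{-\lambda/2})$ as $\lambda\to\infty$. For $\beta>0$ put
$$
F_s(\beta)=\frac1{\Gamma(\beta)}\int_{[0,1)}(1-x)^{\beta-1}\mu_s(dx)\in(0,\infty),
$$
and let
$$
U_{n,k}(s)=(as)^{k-1}F_s(n-\alpha k),\qquad V_{n,k}(s)=\frac{U_{n,k}(s)}{U_{1,1}(s)}. \tag{4}
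$$

If $\alpha=0$, then $F_s(\beta)=1/\Gamma(\beta+s)$. Hence $V_{n,k}(s)=s^{k-1}/(s+1)_{n-1}$, which is Ewens' $(0,s)$-partition.

If $\alpha>0$, then $V(0)$ is the one-block partition. For $s=t^{-\alpha}>0$, the Poisson–Kingman $(\alpha|s)$-partition has weights [9, eq. (66)]
$$
\frac{\alpha^k\,t^{-\alpha k}}{\Gamma(n-\alpha k)f_1(t)}\int_0^1p^{\,n-\alpha k-1}f_1\big((1-p)t\big)\,dp .
$$
Because $f_s(x)=tf_1(tx)$, this array is proportional to $U(s)$, and so it equals $V(s)$. The citation serves only to name $V(s)$.

**Theorem** (Gnedin and Pitman [7, Theorem 12]). *For each $\alpha\in[-\infty,1)$, the map*
$$
Q\longmapsto\int_\Theta V(s)\,Q(ds)
$$
*is a bijection from the probability measures on $\Theta$ onto $\mathcal V$. In particular, the extreme points of $\mathcal V$ are exactly the arrays $V(s)$, $s\in\Theta$.*

For $\alpha<0$, the statement in the arXiv version of [7] also lists $m=0$. This is a misprint: the family is defined there only for $m\ge1$.

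## 2. Earlier proofs, and what is new

The proof in [7] combines four ingredients:

1. The general theory of sufficient statistics and Martin boundaries [3, 4], which supplies the unique extremal decomposition and a criterion for extremality.
2. A stochastic monotonicity lemma, and two squeezing lemmas built on it.
3. A strong law for the number $K_n$ of blocks of $\Pi_n$ under every $V(s)$. For $\alpha<0$ this comes from Kingman's paintbox, and for $0<\alpha<1$ from the theory of Poisson–Kingman partitions [9].
4. Continuity of $s\mapsto V(s)$, including at the endpoints.

Gnedin and Pitman also sketch a second route through local asymptotics of generalised Stirling numbers. For $\alpha>0$ these rest on a local limit theorem or on singularity analysis. They remark that they do not see how this route yields extremality. Cerquetti [2, Proposition 3] obtains an approximation corresponding to (13) below from the same local asymptotics.

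Gnedin [6] extends the monotonicity method to other triangles and gives further arguments covering $\alpha\le0$. For $0<\alpha<1$ he refers back to [7]. I know of no simpler published proof of the whole theorem.

What is new here is the proof, which needs none of the four ingredients and no local asymptotics. It rests on three observations.

- **Pass to the limit in the rows with large $n$ first.** There the kernel is essentially the integral of a continuous function, so weak convergence suffices. The recursion (2) then carries the limit back to the first row, where a local limit theorem would otherwise be needed.
- **One coefficientwise inequality handles $s=\infty$**, for all $\alpha$.
- **The trivial bound $W_2V_{k+1,k}\le1$ is a moment bound.** For $\alpha\ge0$ it gives uniqueness of the mixture, and hence extremality.

The outer scheme, an exact finite mixture followed by a limit, is the classical one for de Finetti's theorem [5, VII.4]. The generating function is the standard one for non-central generalised Stirling numbers [8]. Rescaling a Laplace transform is the device in Feller's proof of Karamata's Tauberian theorem [5, XIII.5].

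We use the elementary estimate
$$
[z^i](1-z)^{-\beta}\sim \frac{i^{\beta-1}}{\Gamma(\beta)}\qquad(i\to\infty,\ \beta>0) \tag{5}
$$
and three textbook facts.

- **Continuity theorem** [5, XIII.1, Theorem 2a]. If the Laplace transforms of measures on $[0,\infty)$ converge, for all $\lambda>0$, to the finite Laplace transform of $\mu$, then the integrals of each continuous compactly supported function on $[0,\infty)$ converge to its $\mu$-integral.
- **Helly–Skorokhod** [1, §25]. Every sequence of probability laws on a closed subset of $[0,\infty]$ has a subsequence that can be realised by almost surely convergent random variables.
- **Moment uniqueness** [1, §30]. Two measures on $[0,\infty)$ that integrate $e^{\varepsilon x}$ for some $\varepsilon>0$ and have the same moments of orders $0,1,2,\dots$ are equal.

## 3. An exact mixture formula

Put $E_{n,k}(z)=(1-z)^{\alpha k-n}$, or $E_{n,k}(z)=e^{kz}$ if $\alpha=-\infty$. Let $w(z)=\int_0^zE_{1,1}(u)\,du$. Explicitly,
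$$
w(z)=\frac{1-(1-z)^\alpha}{\alpha}\ \ (\alpha\ne0,-\infty),\qquad
w(z)=-\log(1-z)\ \ (\alpha=0),\qquad
w(z)=e^z-1\ \ (\alpha=-\infty).
$$
The series $w(z)/z$, and the series $E_{n,k}$ for $k\le n$, have positive coefficients.

Fix $1\le\kappa\le N$. For $1\le k\le n\le N$ define
$$
G_{n,k}=E_{n,k}\,\frac{w^{\kappa-k}}{(\kappa-k)!},\qquad
D^{N,\kappa}_{n,k}=(N-n)!\,[z^{N-n}]\,G_{n,k}(z), \tag{6}
$$
with $G_{n,k}=0$ for $k>\kappa$. Then $D^{N,\kappa}_{n,k}\ge0$, $D^{N,\kappa}_{1,1}>0$ and $D^{N,\kappa}_{N,k}=\mathbf 1(k=\kappa)$.

Since $E_{n,k}'=\gamma_{n,k}E_{n+1,k}$ and $E_{n,k}w'=E_{n+1,k+1}$, the product rule gives
$$
G_{n,k}'=\gamma_{n,k}G_{n+1,k}+G_{n+1,k+1}.
$$
Hence $D^{N,\kappa}$ satisfies (2) for $n<N$.

Set $R^{N,\kappa}=D^{N,\kappa}/D^{N,\kappa}_{1,1}$. Through (1), this array defines consistent exchangeable laws on the partitions of $[1],\dots,[N]$. A partition with block sizes $n-k+1,1,\dots,1$ has probability at most one, so
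$$
0\le R^{N,\kappa}_{n,k}\le 1/W_{n-k+1}. \tag{7}
$$
The same bound holds for every $V\in\mathcal V$.

For $V\in\mathcal V$ put $q_N(\kappa)=D^{N,\kappa}_{1,1}V_{N,\kappa}$. Then
$$
V_{n,k}=\sum_{\kappa=1}^Nq_N(\kappa)\,R^{N,\kappa}_{n,k}\qquad(1\le k\le n\le N), \tag{8}
$$
because both sides satisfy (2) for $n<N$ and agree for $n=N$. Taking $n=k=1$ shows that $q_N$ is a probability distribution.

## 4. The limit of the kernel

Let $c_N=1$ if $\alpha<0$, let $c_N=\log N$ if $\alpha=0$, and let $c_N=N^\alpha$ if $\alpha>0$.

**Proposition.** *Let $N\to\infty$, possibly along a subsequence, and let $\kappa=\kappa_N\in[N]$ satisfy $\kappa/c_N\to s\in\Theta$. Then $R^{N,\kappa}_{n,k}\to V_{n,k}(s)$ for all $1\le k\le n$.*

*Proof.* We omit the superscripts $N,\kappa$.

**Case 1: $s=\infty$.** There is a constant $L=L(\alpha)$ such that
$$
[z^j]\,wE_{2,1}\le L\,c_N\,[z^j]\,E_{2,2}\qquad(0\le j\le N,\ N\ge2). \tag{9}
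$$
Indeed:

- If $\alpha<0$, then $awE_{2,1}=E_{2,2}-E_{2,1}$.
- If $\alpha=0$, then $E_{2,1}=E_{2,2}$ has increasing coefficients, and the coefficients of $w$ up to degree $N$ sum to at most $1+\log N$.
- If $\alpha>0$, then $awE_{2,1}=E_{2,1}-E_{2,2}$, and $[z^j]E_{2,1}/[z^j]E_{2,2}=O((j+1)^\alpha)$ by (5).

Here $\kappa\to\infty$, so we may assume $\kappa\ge2$. Multiply the two series in (9) by $w^{\kappa-2}/(\kappa-2)!$ and compare the coefficients of $z^{N-2}$. This gives $(\kappa-1)D_{2,1}\le Lc_ND_{2,2}$. Since $R_{2,2}\le1$,
$$
R_{2,1}\le\frac{Lc_N}{\kappa-1}\longrightarrow0 .
$$
Under the exchangeable law defined by $R$, the probability that some two elements of $[n]$ share a block is at most $\binom n2W_2R_{2,1}$. Therefore $R\to V(\infty)$.

**Case 2: $\alpha<0$ and $s=m<\infty$.** Eventually $\kappa=m$. For $k>m$, both $R_{n,k}$ and $V_{n,k}(m)$ vanish. For $k\le m$, apply the identity $awE_{n,j}=E_{n,j+1}-E_{n,j}$ repeatedly in (6) to get
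$$
D_{n,k}=\frac{a^{k-m}}{(m-k)!}\sum_{j=k}^m(-1)^{m-j}\binom{m-k}{j-k}\prod_{i=n}^{N-1}\gamma_{i,j}.
$$
For $j<m$ we have $\gamma_{i,j}/\gamma_{i,m}=1-a(m-j)/\gamma_{i,m}$, and $\sum_i1/\gamma_{i,m}=\infty$. So the term $j=m$ dominates:
$$
D_{n,k}\sim\frac{a^{k-m}}{(m-k)!}\prod_{i=n}^{N-1}\gamma_{i,m}. \tag{10}
$$
Dividing by the case $n=k=1$ gives (3).

**Case 3: $0\le\alpha<1$ and $s<\infty$.** We first check that $U(s)$ satisfies (2). It suffices to show that
$$
F_s(\beta)=\beta F_s(\beta+1)+as\,F_s(\beta+1-\alpha)\qquad(\beta>0).
$$
If $\alpha=0$ or $s=0$, this follows from $F_s(\beta)=1/\Gamma(\beta+s)$. Otherwise, the continuous function
$$
H_\beta(y)=\frac1{\Gamma(\beta)}\int_0^y(y-x)^{\beta-1}f_s(x)\,dx
$$
has Laplace transform $\lambda^{-\beta}e^{-s\lambda^\alpha}$. Differentiating in $\lambda$ shows that $yH_\beta(y)=\beta H_{\beta+1}(y)+\alpha sH_{\beta+1-\alpha}(y)$. Setting $y=1$ gives the identity.

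Now fix $n>1/(1-\alpha)$ and $k\le n$, so that $\beta:=n-\alpha k>1$. Let $b_N=\log N$ if $\alpha=0$, and $b_N=1/\alpha$ if $\alpha>0$. In both cases $b_NN^\alpha=c_N/a$, and the formula for $w$ gives, for each $\lambda>0$,
$$
\frac{w(e^{-\lambda/N})}{b_N}=1-\frac{\psi(\lambda)+o(1)}{c_N}. \tag{11}
$$
Define numbers $g_j\ge0$, depending on $N$, and a measure $\mu^{(N)}$ by
$$
\big(w(z)/b_N\big)^{\max(\kappa-k,\,0)}=\sum_{j\ge0}g_jz^j,\qquad
\mu^{(N)}=\sum_{j\ge0}g_j\,\delta_{j/N}.
$$
Since $c_N\to\infty$ and $\kappa/c_N\to s$, (11) shows that the Laplace transform of $\mu^{(N)}$ tends to $e^{-s\psi(\lambda)}$, the transform of $\mu_s$. In particular, $\mu^{(N)}[0,1]$ stays bounded.

Let $h_i=[z^i](1-z)^{-\beta}$, with $h_i=0$ for $i<0$. By (5), and because $\beta>1$,
$$
\max_{0\le i\le N}\big|\Gamma(\beta)h_{i-n}-i^{\beta-1}\big|=o(N^{\beta-1}).
$$
Taking $i=N-j$, we obtain
$$
I_N:=N^{1-\beta}\sum_{j=0}^Nh_{N-j-n}\,g_j
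=\frac1{\Gamma(\beta)}\int(1-x)_+^{\beta-1}\,\mu^{(N)}(dx)+o(1)\longrightarrow F_s(\beta). \tag{12}
$$
The last step is the continuity theorem, which applies because $(1-x)_+^{\beta-1}$ is continuous.

Put $C_N=(N-1)!\,N^{-\alpha}b_N^{\kappa-1}/(\kappa-1)!$, which does not depend on $n$ or $k$. Then (6) reads
$$
\frac{D_{n,k}}{C_N}=\frac{(N-n)!\,N^{n-1}}{(N-1)!}\cdot\frac{(\kappa-1)^{\underline{k-1}}}{(c_N/a)^{k-1}}\cdot I_N ,
$$
where both sides vanish if $k>\kappa$. The three factors tend to $1$, $(as)^{k-1}$ and $F_s(\beta)$. Hence
$$
D_{n,k}/C_N\longrightarrow U_{n,k}(s). \tag{13}
$$

We have proved (13) in every row $n>1/(1-\alpha)$. Both sides satisfy (2), so by downward induction on $n$ it holds in every row. Dividing by the case $n=k=1$ gives $R\to V(s)$. ∎

## 5. Proof of the theorem

Every $s\in\Theta$ is a limit of ratios $\kappa_N/c_N$ with $\kappa_N\in[N]$. By the Proposition, each $V(s)$ therefore lies in $\mathcal V$, and so does every mixture of these arrays.

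**Existence.** Let $V\in\mathcal V$. By Helly–Skorokhod there are, along a subsequence, random variables $\kappa_N$ with laws $q_N$ such that $\kappa_N/c_N$ converges almost surely to some $S\in\Theta$. By (8), the Proposition and the bound (7),
$$
V_{n,k}=\mathbb E\,R^{N,\kappa_N}_{n,k}\longrightarrow\mathbb E\,V_{n,k}(S).
$$
Thus $V=\int V(s)\,Q(ds)$, where $Q$ is the law of $S$.

**Uniqueness for $\alpha<0$.** For the array $V(m)$ with $m<\infty$, formulas (3) and (10) give
$$
q_N(m)=D^{N,m}_{1,1}\,V_{N,m}(m)\to1,
$$
and hence $q_N(j)\to0$ for $j\ne m$. For $V(\infty)$ we have $q_N=\delta_N$. Now let $V=\int V(s)\,Q(ds)$. Since $q_N$ is linear in $V$, bounded convergence gives $Q\{m\}=\lim_Nq_N(m)$ for every finite $m$. So $V$ determines $Q$.

**Uniqueness for $0\le\alpha<1$.** Let $V=\int V(s)\,Q(ds)$. For $k\ge1$ define a measure on $[0,1)$ by
$$
\sigma_k(dx)=(1-x)^{(1-\alpha)k}\int_{[0,\infty)}\frac{(as)^{k-1}\mu_s(dx)}{U_{1,1}(s)}\,Q(ds).
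$$
The point $s=\infty$ contributes nothing to $V_{n,k}$ when $n>k$. So (4) gives
$$
\int(1-x)^{n-k-1}\,\sigma_k(dx)=\Gamma(n-\alpha k)\,V_{n,k}\qquad(n=k+1,k+2,\dots).
$$
Thus $\sigma_k$ is a finite measure with bounded support, and $V$ determines all its moments. Hence $V$ determines $\sigma_k$. Taking $n=k+1$, and using (7) and the convexity of $\Gamma$ on $[1,k+1]$, we also get
$$
\sigma_k[0,1)=\Gamma\big(1+(1-\alpha)k\big)\,V_{k+1,k}\le\frac{k!}{1-\alpha}.
$$

Now consider the measure on $[0,\infty)$ given by
$$
\nu(ds)=\frac{\mu_s[0,\frac12]}{U_{1,1}(s)}\,Q(ds).
$$
For every $k\ge1$,
$$
\int(as)^{k-1}\,\nu(ds)=\int_{[0,1/2]}(1-x)^{-(1-\alpha)k}\,\sigma_k(dx)\le\frac{2^k\,k!}{1-\alpha}.
$$
The equality shows that $V$ determines the moments of $\nu$. The inequality shows that $\int e^{as/4}\,\nu(ds)<\infty$. Hence $V$ determines $\nu$. The factor $\mu_s[0,\frac12]/U_{1,1}(s)$ is positive, finite and independent of $Q$. So $V$ determines $Q$ on $[0,\infty)$, and therefore on $[0,\infty]$.

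**Extreme points.** The map $Q\mapsto\int V(s)\,Q(ds)$ is an affine bijection, so it matches extreme points with extreme points. The extreme probability measures on $\Theta$ are the point masses. This completes the proof. ∎

## 6. The earlier inputs as consequences

This section is not needed for the theorem. It shows that the strong laws assumed in [7] follow from the argument above. It also recovers the description of $V(s)$ as a partition conditioned on the growth of its number of blocks $K_N$.

**Corollary.**

(a) *For $\kappa_N\in[N]$, the arrays $R^{N,\kappa_N}$ converge entrywise if and only if $\kappa_N/c_N$ converges in $\Theta$.*

(b) *Under $V=\int V(s)\,Q(ds)$, the ratio $K_N/c_N$ converges almost surely to a random variable $S$ with law $Q$. Given $S$, the partition has weights $V(S)$.*

*Proof.* (a) The Proposition gives one direction. Conversely, suppose the arrays converge. By the Proposition, any two limit points $s,s'$ of $\kappa_N/c_N$ in the compact set $\Theta$ satisfy $V(s)=V(s')$. By uniqueness, $s=s'$.

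(b) By (1), the conditional law of $(K_{N+1},K_{N+2},\dots)$ given $\Pi_N$ depends only on $K_N$. Also by (1), the conditional law of $\Pi_N$ given $K_N=\kappa$ is the one defined by $R^{N,\kappa}$. So for a partition $\pi$ of $[n]$ with block sizes $n_1,\dots,n_k$, and for $N\ge n$,
$$
\mathbb P(\Pi_n=\pi\mid K_N,K_{N+1},\dots)=R^{N,K_N}_{n,k}\,W_{n_1}\cdots W_{n_k}.
$$
By reverse martingale convergence, the left side converges almost surely to the conditional probability given the tail $\sigma$-field of $(K_N)$. By (a), $K_N/c_N$ converges almost surely to some $S$, which is tail measurable. By the Proposition, the limiting conditional probability is $V_{n,k}(S)W_{n_1}\cdots W_{n_k}$. This identifies the conditional law given $S$. Taking expectations and using uniqueness shows that $S$ has law $Q$. ∎

The Stirling asymptotics also follow. The number $D^{N,\kappa}_{1,1}=N!\,[z^N]\,w^\kappa/\kappa!$ is the generalised Stirling number of [7]. For $0\le\alpha<1$ and $\kappa/c_N\to s\in[0,\infty)$, the case $n=k=1$ of (13) says that
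$$
D^{N,\kappa}_{1,1}\sim\frac{\Gamma(N)}{\Gamma(\kappa)}\,N^{-\alpha}\,b_N^{\kappa-1}\,F_s(1-\alpha).
$$
These are the local asymptotics that the second route in [7] takes as input.
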